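\documentclass[12pt]{article}
\usepackage{latexsym,amssymb,amsmath}

\def\tr{\operatorname{tr}}
\def\dist{\operatorname{dist}}
\def\osc{\operatorname{osc}}
\def\artanh{\operatorname{artanh}}
\def\e{{\rm e}}
\def\i{{\rm i}}
\def\fA{{\mathfrak A}}
\def\cM{{\mathcal M}}
\def\sA{{\mathsf A}}
\def\sB{{\mathsf B}}
\def\sC{{\mathsf C}}
\def\sF{{\mathsf F}}
\def\sX{{\mathsf X}}
\def\eps{\varepsilon}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{alem}{Lemma}[section]

\title{Equality of bulk and entanglement Hall conductance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fan, Sahay and Vishwanath conjectured that the Hall conductance of a gapped
ground state equals the response of a charge variance to the modular flow of a
region. We settle the conjecture for interacting spins and fermions on the
plane. The gap alone implies that the formula holds, to any given accuracy, for
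all but a bounded number of sizes of one of the regions, and exactly in an
iterated thermodynamic limit. For the usual partition of a disc it holds under
a Markov condition and can fail without one. The proof carries gauge
transformations across the entanglement cut, as Elbau and Graf did at the
boundary of a sample.
\end{abstract}

\section*{The model and the results}

The reduced density matrix of a Hall state is expected to resemble a thermal
state of its edge \cite{LH}. In keeping with this picture, Fan, Sahay and
Vishwanath \cite{FSV} conjectured a formula for the Hall conductance of an
interacting system in terms of that density matrix. We determine in which sense
the formula is true.\\

We consider spins or fermions on ${\mathbb Z}^2$, with a Hamiltonian $H$ of
finite range which conserves a charge $\sum_xq_x$. Neither translation
invariance nor weak coupling is required; the precise hypotheses close this
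section. The ground state $\omega=(\Omega,\cdot\,\Omega)$ is gapped:
\begin{equation}
H\Omega=0\;,\qquad H\ge\gamma>0\quad\hbox{on }\Omega^\perp\;.
\label{gap}
\end{equation}
We write $Q(f)=\sum_xf(x)q_x$ for the generator of a gauge transformation, and
$Q_S=Q(1_S)$. Because of the gap, $Q(f)$ acts on $\Omega$ like a sum $J(f)$ of
almost local terms placed where $f$ varies (Lemma~\ref{local}). The
{\bf bulk Hall conductance} is
\begin{equation}
\sigma_B=\omega\bigl(\i[J(\Lambda_2),J(\Lambda_1)]\bigr)\;,
\label{sB}
\end{equation}
where $\Lambda_k$ is the characteristic function of $\{x_k\ge0\}$. This is the
usual many-body Kubo formula \cite{BBDF,KS,TW}, with the sign of \cite{TW}.

Let three distinct rays from the origin divide the lattice into sectors
$\sA,\sB,\sC$, in counterclockwise order, and let $D_n=\{x:|x|\le n\}$. For
integers $1\le n\le L$ we set
\[
A=\sA\cap D_L\;,\qquad B=\sB\cap D_L\;,\qquad C=\sC\cap D_n\;,\qquad
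X=A\cup B\;.
\]
Let $\rho_X$ be the reduced density matrix of $X$ and $K_X=-\log\rho_X$ its
modular Hamiltonian. The {\bf entanglement Hall conductance} of \cite{FSV} is
\begin{equation}
\sigma_E(L,n)=\frac{1}{2}\,\omega\bigl(\i[K_X,Q_{B\cup C}^2]\bigr)\;.
\label{sE}
\end{equation}
It does not depend on how $K_X$ is defined on $\ker\rho_X$. The conjecture is
that $\sigma_E=\sigma_B$ for large regions. The standard choice is $n=L$.

Finally, let $Y\subset X$ consist of the sites at distance more than $\sqrt L$
from the ray between $\sA$ and $\sB$. With $S$ the von Neumann entropy, let
\[
I_L=\max_{z\in\sC,\;L/2<|z|\le L}
\bigl(S(\{z\}\cup Y)+S(X)-S(Y)-S(\{z\}\cup X)\bigr)\;.
\]
The bracket is the mutual information of $z$ and the distant strip
$X\setminus Y$, conditioned on $Y$.

\begin{thm}\label{main} Assume (\ref{gap}) and the hypotheses below. There is
a constant $C_0$, independent of $L$, for which the following holds.

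\noindent i) For every $L$,
\begin{equation}
\sum_{n=1}^L\bigl|\sigma_E(L,n)-\sigma_B\bigr|^2\le C_0\;.
\label{l2}
\end{equation}
ii) The following limits exist, and
\begin{equation}
\lim_{n\to\infty}\lim_{L\to\infty}\sigma_E(L,n)=\sigma_B\;.
\label{lim}
\end{equation}
iii) For the standard partition,
\begin{equation}
|\sigma_E(L,L)-\sigma_B|\le C_0\bigl(L^{-1/2}+L^4I_L^{1/8}\bigr)\;.
\label{markov}
\end{equation}
\end{thm}

\begin{thm}\label{ex} There is a spin system satisfying the same hypotheses for
which $\sigma_B=0$, while $\sigma_E(L,L)$ equals a non-zero constant for all
large $L$. Its ground state is obtained from a product state by a charge
conserving circuit of bounded depth and range.
\end{thm}

\noindent
{\bf Remarks.} 1) Parts (i) and (ii) assume nothing about $K_X$, and $\sigma_B$
may be fractional. By (\ref{l2}) the error exceeds $\eta$ for at most
$C_0\eta^{-2}$ values of $n$, however large $L$ is. The mean of $\sigma_E(L,n)$
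over $n\le L$ is $\sigma_B+O(L^{-1/2})$.

2) By (iii) the conjecture holds for the standard partition whenever $I_L$
decays faster than any power. This is a Markov property, of the kind assumed in
\cite{KSKA,FSV} to argue that the shape of the regions is irrelevant. We have
not tried to optimize the exponents in (\ref{markov}).

3) Theorem~\ref{ex} shows that the r.h.s. of (\ref{l2}) cannot be replaced by
$o(1)$, that the limits in (\ref{lim}) cannot be taken along $n=L$, and that
the last term in (\ref{markov}) cannot be omitted.\\

In \cite{FSV} the conjecture is supported by conformal field theory and by
numerics. For free fermions it was derived by Fan, Zhang and Gu \cite{FZG}; see
\cite{Z} for R\'enyi variants and \cite{SB} for further numerical tests. Yang
\cite{Y} studies the invariance of (\ref{sE}) under deformations when the
Markov property holds only approximately. To our knowledge no relation between
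(\ref{sB}) and (\ref{sE}) had been proved for a general interacting ground
state, with or without that property. The mechanism behind Theorem~\ref{ex}, a
cluster state laid along the cut, is the one by which Gass and Levin \cite{GL}
obtained spurious values of the modular commutator of \cite{KSKA}. Our results
do not concern that commutator.\\

It remains to state the hypotheses. Each site carries a spin of bounded
dimension or, in the fermionic case, a bounded number of modes. The algebra
$\fA_S$ of a finite set $S$ is then a full matrix algebra. The charges
$q_x=q_x^*\in\fA_{\{x\}}$ are uniformly bounded; for fermions they are the
particle numbers. An operator is {\it neutral} if it is invariant under global
gauge transformations. Neutral elements of $\fA_S$ commute with $\fA_{S^c}$.

A {\it ball} $Z=(z,r)$, $(r=1,2,\ldots)$, is the set of sites $x$ with
$|x-z|\le r$. It is {\it cut} by $S$ if it meets both $S$ and $S^c$, and we
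write $\osc_Zf=\max_Zf-\min_Zf$. We assume $H=\sum_zh_z$, where the
$h_z\in\fA_{(z,r_0)}$ are self-adjoint, neutral and uniformly bounded. The
ground state $\omega$ is gauge invariant, and (\ref{gap}) refers to the
generator of the dynamics in its GNS representation. We shift the charges so
that $\omega(q_x)=0$, which does not affect (\ref{sE}).

Functions $f,g$ are real. Where no region is meant, $C$ and $c$ are positive
constants depending only on the model and the sectors. Likewise $\eps_r$ stands
for a sequence which decays faster than any power of $r$. All may change from
line to line.

\section*{Idea and outline of the proof}

Elbau and Graf \cite{EG} replace the Fermi projection by an operator $P$ on the
half-plane which fails to be a projection only near the edge. An identity for
projections then acquires corrections involving $P-P^2$, and bulk and edge
conductance are compared by pulling a gauge transformation through the edge.
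Our edge is the cut between $X$ and $X^c$, and the part of $P$ is played by the
mixed state $\rho_X$. (For free fermions $\rho_X$ is determined by the Fermi
projection compressed to $X$, which is an operator of that kind.) We shall pull
both $Q_B$ and $Q_C$ through the cut. This turns $\sigma_E$ into a bulk
commutator, up to a correction bounded by the product of the two errors made.\\

We begin with the algebra. Let $X\neq\varnothing$ be any finite set and
$\cM=\fA_X$. The Hilbert space factorizes, with $\cM$ acting on the first
factor and its commutant $\cM'$ on the second. Let
\[
\Omega=\sum_\alpha\sqrt{p_\alpha}\;e_\alpha\otimes e'_\alpha\;,\qquad
(p_\alpha>0)\;,
\]
be a Schmidt decomposition. For $u\in\cM$, $v'\in\cM'$ we write
$u_{\alpha\beta}=(e_\alpha,ue_\beta)$,
$v'_{\alpha\beta}=(e'_\alpha,v'e'_\beta)$ and
\begin{equation}
R(u,v')=\omega\bigl(\i[K_X,u]v'\bigr)
=\i\sum_{\alpha,\beta}\sqrt{p_\alpha p_\beta}\,
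\log\frac{p_\beta}{p_\alpha}\;u_{\alpha\beta}v'_{\alpha\beta}\;.
\label{R}
\end{equation}
Since $\omega([K_X,Q_B^2])=0$ and $[K_X,Q_C]=0$, we have
$\sigma_E=R(Q_B,Q_C)$.

Suppose that $v'\Omega\approx v\Omega$ for self-adjoint $v\in\cM$,
$v'\in\cM'$. This suggests $v'_{\alpha\beta}\approx v_{\beta\alpha}$, and that
only pairs with $p_\alpha\approx p_\beta$ matter. For these the weight in
(\ref{R}) is close to $p_\beta-p_\alpha$, so that
$R(u,v')\approx\omega(\i[v,u])$. The modular Hamiltonian has dropped out.

Two difficulties stand in the way. Nothing is known about the $p_\alpha$, and
the vectors $u\Omega$, $v\Omega$ of interest grow with the regions. We
therefore need an error bound in which neither appears. We must also allow for
additional terms $b$, $b'$ located away from the cut. They are measured by the
seminorm
\[
\|b\|_w^2=\sum_{\alpha,\beta}
\bigl(p_\alpha^{1/4}p_\beta^{3/4}+p_\alpha^{3/4}p_\beta^{1/4}\bigr)
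|b_{\alpha\beta}|^2\;,\qquad(b\in\cM\hbox{ or }b\in\cM')\;.
\]
It satisfies $\|b^*\|_w=\|b\|_w$ and, by H\"older's inequality,
\begin{equation}
\|b\|_w^2\le\|b\Omega\|^{3/2}\|b^*\Omega\|^{1/2}
+\|b\Omega\|^{1/2}\|b^*\Omega\|^{3/2}\;.
\label{hoelder}
\end{equation}

\begin{lem}\label{abs} Let $u,v,b\in\cM$ and $u',v',b'\in\cM'$ be self-adjoint.
Then, with a numerical constant $C$,
\begin{multline}
\bigl|R(u+b,v'+b')-\omega(\i[v,u])\bigr|\\
\le C\bigl(\|(u-u')\Omega\|+\|b\|_w\bigr)
\bigl(\|(v-v')\Omega\|+\|b'\|_w\bigr)\;.
\label{absb}
\end{multline}
\end{lem}

The gap supplies operators to which this applies. The next lemma is a variant
of quasi-adiabatic continuation \cite{HW} and is proved in the Appendix.

\begin{lem}\label{local} For every ball $Z=(z,r)$ there is a neutral operator
$a_Z(f)\in\fA_Z$, linear in $f$ and with $\omega(a_Z(f))=0$, such that
\begin{gather}
\|a_Z(f)\|\le\eps_r\osc_Zf\;,\label{a1}\\
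\sum_ra_{(z,r)}(f)\Omega=0\qquad\hbox{for every }z\;,\label{a2}\\
\sum_Za_Z(f)^*\Omega=Q(f)\Omega\qquad\hbox{for $f$ of finite support}\;.
\label{a3}
\end{gather}
Moreover $a_{(z,r)}(f)=0$ for all $r$ if $f$ is constant on $(z,r_0)$.
\end{lem}

We set $j_Z=a_Z+a_Z^*$ and $J(f)=\sum_Zj_Z(f)$. Eq.~(\ref{sB}) is to be read as
the double series (\ref{sigma}). For $f$ of finite support
$J(f)\Omega=Q(f)\Omega$. By dominated convergence this gives
\begin{equation}
\omega([m,Q(f)])=\sum_Z\omega([m,j_Z(f)])
\label{QJ}
\end{equation}
for all bounded $f$ and local $m$.

We split $J=J_X+J_{X^c}+J_\partial$ according to whether $Z$ lies in $X$, lies
in $X^c$, or is cut by $X$. For $f$ of finite support we introduce dressed
charges, as in \cite{BBDF,KS}:
\[
\bar Q_X(f)=Q(f1_X)-J_X(f)\in\cM\;,\qquad
\bar Q_{X^c}(f)=Q(f1_{X^c})-J_{X^c}(f)\in\cM'\;.
\]
They satisfy
\begin{equation}
\bigl(\bar Q_X(f)+\bar Q_{X^c}(f)\bigr)\Omega=J_\partial(f)\Omega\;.
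\label{pull}
\end{equation}
Thus a gauge transformation can be moved to the other side of the cut, and an
error arises only where the level lines of $f$ cross it. Its size is governed
by
\[
[f]_X^2=\sup_{h\ge1}\;h^{-3}\!\!\sum_{z:\,(z,h)\;{\rm cut\;by}\;X}
\bigl(\osc_{(z,h)}f\bigr)^2\;.
\]

\begin{lem}\label{est} For $f$ of finite support, and uniformly in $X$,
\[
\|J_\partial(f)\Omega\|+\|J_X(f)\|_w+\|J_{X^c}(f)\|_w\le C\,[f]_X\;.
\]
\end{lem}

We apply Lemma~\ref{abs} to
\begin{gather*}
u=\bar Q_X(f)\;,\qquad u'=-\bar Q_{X^c}(f)\;,\qquad b=J_X(f)\;,\\
v=-\bar Q_X(g)\;,\qquad v'=\bar Q_{X^c}(g)\;,\qquad b'=J_{X^c}(g)\;.
\end{gather*}
By (\ref{pull}) and Lemma~\ref{est} we obtain, for a region $X$ of any shape,
\begin{equation}
\Bigl|R\bigl(Q(f1_X),Q(g1_{X^c})\bigr)
-\omega\bigl(\i[\bar Q_X(f),\bar Q_X(g)]\bigr)\Bigr|\le C\,[f]_X[g]_X\;.
\label{key}
\end{equation}

We return to $X=A\cup B$ and extend $B$ and $C$ across the cut. Let $\ell_0$ be
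the ray between $\sA$ and $\sB$, and $\ell_1$ the bisector of $\sC$. Set
$\sX=\sA\cup\sB$, and let $\sF$ be the union of $\sB$ and the adjacent half of
$\sC$, so that $\sF$ is bounded by $\ell_0$ and $\ell_1$. Let
$N(x)=|x|\nu(\arg x)$, where $\nu=1$ on $\sC$, $\nu=2$ on $\ell_0$, and $\nu$
interpolates linearly on $\sA$ and on $\sB$. The function $N$ is Lipschitz. We
define
\[
F=\sF\cap D_{2L}\;,\qquad G_n=\{x\in{\mathbb Z}^2:N(x)\le n\}\;.
\]
Then $F\cap X=B$, and $G_n\setminus X=\sC\cap D_n$ for $n\le L$.

\begin{lem}\label{geo} We have $[1_F]_X\le C$ and, for real
$\lambda_1,\ldots,\lambda_L$,
\[
\Bigl[\sum_{n=1}^L\lambda_n1_{G_n}\Bigr]_X^2\le C\sum_{n=1}^L\lambda_n^2\;.
\]
\end{lem}

\begin{lem}\label{bulk} Let
$\kappa_n=\omega(\i[\bar Q_X(1_F),\bar Q_X(1_{G_n})])$. Then
$|\kappa_n-\sigma_B|\le\eps_n$, uniformly in $L\ge n$.
\end{lem}

For a single $n$ the r.h.s. of (\ref{key}) is merely bounded. The gain comes
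from linearity in $g$: the sets $G_n$ cross the cut at different places, so
that the errors they produce are almost orthogonal.\\

\noindent
{\bf Proof} of Theorem~\ref{main}(i). Eq.~(\ref{key}) with $f=1_F$,
$g=\sum_n\lambda_n1_{G_n}$ and Lemma~\ref{geo} give
\[
\Bigl|\sum_{n=1}^L\lambda_n\bigl(\sigma_E(L,n)-\kappa_n\bigr)\Bigr|
\le C\Bigl(\sum_{n=1}^L\lambda_n^2\Bigr)^{1/2}\;.
\]
Take $\lambda_n=\sigma_E(L,n)-\kappa_n$ and use Lemma~\ref{bulk}.
\hfill$\square$\\

Parts (ii) and (iii) rely on a tool from the proof of Lemma~\ref{abs}. They are
proved after the lemmas, and Theorem~\ref{ex} comes last.

\section*{The details}

We express the logarithm in (\ref{R}) through orthogonal projections. The
representation used is familiar from the theory of monotone metrics \cite{LR}.
For $0<s<1$ consider the semidefinite inner product
\[
\langle m_1,m_2\rangle_s=(1-s)\,\omega(m_1^*m_2)+s\,\omega(m_2m_1^*)
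\]
on bounded operators, and let $\mu(s)=(s(1-s))^{-1/2}$. Note that $\mu^{3/2}$
is integrable. If $d=d^*$, then $\|d\|_s=\|d\Omega\|$ and, by Cauchy-Schwarz,
\begin{equation}
|\omega([m,d])|\le\bigl(\|m\Omega\|+\|m^*\Omega\|\bigr)\|d\Omega\|
\le\mu(s)\,\|m\|_s\,\|d\Omega\|\;.
\label{comm}
\end{equation}
For $v'\in\cM'$ let $\pi_sv'\in\cM$ be the operator supported on the span of
the $e_\alpha$ with
\begin{equation}
(\pi_sv')_{\beta\alpha}
=\frac{\sqrt{p_\alpha p_\beta}}{sp_\beta+(1-s)p_\alpha}\,v'_{\alpha\beta}\;.
\label{pi}
\end{equation}
For every $m\in\cM$,
\[
\langle m,\pi_sv'\rangle_s
=\sum_{\alpha,\beta}\overline{m_{\beta\alpha}}\,
\bigl(sp_\beta+(1-s)p_\alpha\bigr)(\pi_sv')_{\beta\alpha}
=\omega(m^*v')=\langle m,v'\rangle_s\;.
\]
Hence $\pi_sv'$ is the orthogonal projection of $v'$ onto $\cM$, modulo null
vectors. We write $\pi^X_s$ when the region matters. From
\[
\log\frac{p_\beta}{p_\alpha}
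=\int_0^1\frac{p_\beta-p_\alpha}{sp_\beta+(1-s)p_\alpha}\,ds
\]
we get
\begin{equation}
R(u,v')=\int_0^1\omega\bigl(\i[\pi_sv',u]\bigr)\,ds\;.
\label{rep}
\end{equation}

\noindent
{\bf Proof} of Lemma~\ref{abs}. Since $\pi_sv'-v\in\cM$ commutes with $u'$,
(\ref{rep}) yields the identity
\begin{equation}
R(u,v')=\omega(\i[v,u])
+\int_0^1\omega\bigl(\i[\pi_sv'-v,\,u-u']\bigr)\,ds\;.
\label{ident}
\end{equation}
Here $\pi_sv'-v$ is the projection of $v'-v$, so that
$\|\pi_sv'-v\|_s\le\|(v-v')\Omega\|$. By (\ref{comm}) the integral is at most
$C\|(u-u')\Omega\|\,\|(v-v')\Omega\|$ in modulus.

Next, $sp_\beta+(1-s)p_\alpha\ge\sqrt{p_\alpha p_\beta}/\mu(s)$ implies
\[
\|\pi_sb'\|_s^2=\sum_{\alpha,\beta}
\frac{p_\alpha p_\beta\,|b'_{\alpha\beta}|^2}{sp_\beta+(1-s)p_\alpha}
\le\mu(s)\,\|b'\|_w^2\;.
\]
Replacing once more $u$ by $u-u'$ in (\ref{rep}), we find
\[
|R(u,b')|\le C\,\|(u-u')\Omega\|\,\|b'\|_w\;.
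\]
This used only the matrix formulas (\ref{R}, \ref{pi}), and the sum in
(\ref{R}) is symmetric in the two tensor factors. Exchanging them gives
$|R(b,v')|\le C\|b\|_w\|(v-v')\Omega\|$.

Finally, with $t=\log(p_\beta/p_\alpha)$, the weight in $\|\cdot\|_w$ is
$2\sqrt{p_\alpha p_\beta}\cosh(t/4)$. As $|t|\le4\cosh(t/4)$,
\begin{equation}
|R(b,b')|\le2\,\|b\|_w\|b'\|_w\;.
\label{ww}
\end{equation}
The four bounds add up to (\ref{absb}).\hfill$\square$\\

\noindent
{\bf Proof} of Lemma~\ref{est}. Let $\delta(z)$ be the least $r$ for which
$(z,r)$ is cut by $X$, and let $a^\#$ stand for $a$ or $a^*$. If $r\le h$ and
$V$ is any set of sites on which $\delta\le h$, then Lemma~\ref{clus} and
(\ref{a1}) give
\begin{equation}
\Bigl\|\sum_{z\in V}a^\#_{(z,r)}(f)\Omega\Bigr\|
\le\eps_r\Bigl(\sum_{z\in V}(\osc_{(z,h)}f)^2\Bigr)^{1/2}
\le\eps_r\,h^{3/2}[f]_X\;.
\label{layer}
\end{equation}
Taking $h=r$, $V=\{\delta\le r\}$ and summing over $r$ bounds
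$\|J_\partial(f)\Omega\|$.

We sort the terms of $J_X(f)$ by their depth:
\[
J_X(f)=\sum_{h\ge1}(b_h+b_h^*)\;,\qquad
b_h=\sum_{z\in X,\;\delta(z)=h}\;\sum_{r<h}a_{(z,r)}(f)\in\cM\;.
\]
By (\ref{layer}), $\|b_h^*\Omega\|\le Ch^{3/2}[f]_X$. By (\ref{a2}), the sum
over $r<h$ in $b_h\Omega$ equals minus the sum over $r\ge h$. Using
(\ref{layer}) with $r$ in place of $h$ we obtain
\[
\|b_h\Omega\|\le\sum_{r\ge h}\eps_r\,r^{3/2}[f]_X\le\eps_h[f]_X\;.
\]
Now (\ref{hoelder}) shows $\|b_h\|_w\le\eps_h[f]_X$, which is summable. The
argument for $J_{X^c}(f)$ is the same.\hfill$\square$\\

\noindent
{\bf Proof} of Lemma~\ref{geo}. Let $\partial X$ and $\partial F$ be the
boundaries of the circular sectors in ${\mathbb R}^2$ which define $X$ and $F$,
and let $P_L$ be the point of $\ell_0$ with $|P_L|=L$. The two curves meet only
at $0$ and $P_L$, and at non-zero angles. By scaling to $L=1$,
\begin{equation}
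\dist(z,\{0,P_L\})\le Cr\qquad\hbox{if $(z,r)$ is cut by $X$ and by $F$}\;.
\label{G1}
\end{equation}
There are thus at most $Cr^2$ such balls of radius $r$, whence $[1_F]_X\le C$.

Suppose next that $(z,r)$ is cut by $X$ and by $G_n$. Then some
$y\in\partial X$ with $|y-z|\le r$ has $|N(y)-n|\le Cr$. Along either half of
$\partial X$, from $0$ to $P_L$, the function $N$ increases from $0$ to $2L$ at
a rate of at least $c$ per unit length. So $y$ is within $Cr$ of one of the two
points of $\partial X$ where $N=n$. For given $n$ and $r$ this leaves at most
$Cr^2$ centers $z$.

Since $N$ is Lipschitz, a ball $Z$ of radius $r$ is cut by at most $Cr$ of the
$G_n$. For $g=\sum_n\lambda_n1_{G_n}$ it follows that
\[
(\osc_Zg)^2\le Cr\sum_{n:\,Z\;{\rm cut\;by}\;G_n}\lambda_n^2\;.
\]
The sum over the balls of radius $r$ cut by $X$ is therefore at most
$Cr^3\sum_n\lambda_n^2$.\hfill$\square$\\

\noindent
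{\bf Proof} of Lemma~\ref{bulk}. The operator $\bar Q_{X^c}(1_F)$ commutes with
$\cM$. Hence, by (\ref{pull}),
\begin{equation}
\kappa_n=\sum_{Z\;{\rm cut\;by}\;X}
\omega\bigl(\i[j_Z(1_F),\,Q_{G_n\cap X}-J_X(1_{G_n})]\bigr)\;.
\label{kappa}
\end{equation}
Only balls as in (\ref{G1}) contribute, and by (\ref{a1}) each term is bounded
by $\eps_r$. For any fixed $c_1>0$ the balls with $r>c_1n$ contribute $\eps_n$
in total.

The set $G_n$ contains $D_{n/2}$. Since $N(P_L)=2L$, its distance from $P_L$ is
at least $cL\ge cn$. If $c_1$ is small, (\ref{G1}) shows that each remaining
$Z$ either lies in $D_{n/4}$, or has distance at least $cn/2$ from $G_n$. In
both cases a ball which meets $Z$ and is cut by $G_n$ has radius at least a
constant times $n$. So $J_X(1_{G_n})$ contributes $\eps_n$ to (\ref{kappa}).

In the second case $j_Z(1_F)$ commutes with $Q_{G_n\cap X}$. In the first,
$1_F=1_\sF$ and $1_{G_n\cap X}=1_\sX$ on $Z$. Therefore
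\[
\Bigl|\kappa_n-\sum_Z\omega\bigl(\i[j_Z(1_\sF),Q(1_\sX)]\bigr)\Bigr|
\le\eps_n\;.
\]
Here we used that the terms of this series vanish unless $Z$ is cut by both
$\sF$ and $\sX$, so that those with $r>c_1n$ again add up to $\eps_n$. The
series equals $\sigma_B$ by Lemma~\ref{sect}.\hfill$\square$\\

For the other two parts of Theorem~\ref{main} we note that
$[m,Q_B]=[m,Q(1_\sF)]$ for $m\in\fA_X$. By (\ref{QJ}),
\begin{equation}
\omega([m,Q_B])=\sum_Z\omega([m,j_Z(1_\sF)])\;,\qquad(m\in\fA_X)\;.
\label{QB}
\end{equation}

\noindent
{\bf Proof} of Theorem~\ref{main}(ii). It suffices to show that the inner limit
exists, since (\ref{l2}) and Fatou's lemma then do the rest. We fix $n$, on
which constants may now depend, and set $m_s^L=\pi_s^XQ_C$. By (\ref{rep},
\ref{QB}),
\[
\sigma_E(L,n)=\sum_zt_L(z)\;,\qquad
t_L(z)=\int_0^1\omega\Bigl(\i\Bigl[m^L_s,\sum_rj_{(z,r)}(1_\sF)\Bigr]\Bigr)
\,ds\;.
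\]
Only sites within $r_0$ of $\ell_0\cup\ell_1$ contribute.

We claim that $|t_L(z)|\le\eps_{\delta(z)}$. For the terms with
$r\ge\delta(z)$ this follows from (\ref{a1}, \ref{comm}) and
$\|m_s^L\|_s\le\|Q_C\|$. The others add up to $b+b^*$, where
$b=\sum_{r<\delta(z)}a_{(z,r)}(1_\sF)$. If $z\notin X$, they commute with
$m_s^L$. If $z\in X$, they contribute $R(b+b^*,Q_C)$. Since $\|b\|\le C$ and,
by (\ref{a2}), $\|b\Omega\|\le\eps_{\delta(z)}$, the claim follows from
(\ref{hoelder}, \ref{ww}).

The contributing sites satisfy $\delta(z)\ge c\dist(z,\{0,P_L\})-C$. Hence,
uniformly in $L$,
\begin{equation}
\sum_{z:\,\dist(z,\{0,P_L\})>k}|t_L(z)|\le\eps_k\;.
\label{tail}
\end{equation}
For each $s$ the $m_s^L$ are the projections of one vector onto increasing
subspaces. They thus form a Cauchy sequence in $\|\cdot\|_s$ as $L\to\infty$.
By (\ref{comm}) and dominated convergence, $t_L(z)$ converges uniformly in $z$.
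The limit vanishes as $z\to\infty$, because each $t_L$ does. So for fixed $k$
the sum of $t_L(z)$ over $|z-P_L|\le k$ tends to $0$, while the sum over
$|z|\le k$ converges. Together with (\ref{tail}) this shows that
$\sigma_E(L,n)$ converges.\hfill$\square$\\

\noindent
{\bf Proof} of Theorem~\ref{main}(iii). We first bound the operator norm of
(\ref{pi}). With $\tilde v_{\beta\alpha}=v'_{\alpha\beta}$ and $\rho=\rho_X$,
\[
\pi_sv'=\int_0^\infty\e^{-ts\rho}\rho^{1/2}\,\tilde v\,
\rho^{1/2}\e^{-t(1-s)\rho}\,dt\;.
\]
We have $\|\tilde v\|\le\|v'\|$ and
$\int_0^\infty\rho\,\e^{-2ts\rho}dt\le(2s)^{-1}$. Cauchy-Schwarz gives
\begin{equation}
\|\pi_sv'\|\le\mu(s)\|v'\|/2\;.
\label{opn}
\end{equation}

Let $z\in\sC$ with $L/2<|z|\le L$. We use the theorem of Fawzi and Renner
\cite{FR} in the following form: there is a unital completely positive map
$\Phi:\fA_X\to\fA_Y$ whose extension by the identity at $z$ satisfies
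\begin{equation}
|\omega(\Phi(m))-\omega(m)|\le2I_L^{1/2}\|m\|\;,\qquad
(m\in\fA_{\{z\}\cup X})\;.
\label{fr}
\end{equation}
(For fermions, read $\fA_X$, $\fA_Y$ here as the Jordan-Wigner tensor factors
for the ordering $z$, $Y$, $X\setminus Y$. Their even parts are unchanged.
Since $\omega$ and $q_z$ are even, so are the entropies and the projections of
$q_z$.)

Set $m=q_z-\pi_s^Xq_z$. Then $\Phi(m)\in q_z+\fA_Y$, and the Schwarz inequality
for $\Phi$ together with (\ref{fr}) yields
\[
\|q_z-\pi_s^Yq_z\|_s^2\le\|\Phi(m)\|_s^2\le\|m\|_s^2+2I_L^{1/2}\|m\|^2\;.
\]
By Pythagoras and (\ref{opn}), $\|\pi_s^Xq_z-\pi_s^Yq_z\|_s^2$ is at most
$CI_L^{1/2}\mu(s)^2$. It is also at most $\|q_z\|^2$. Taking the geometric mean,
\[
\|\pi_s^Xq_z-\pi_s^Yq_z\|_s\le CI_L^{1/8}\mu(s)^{1/2}\;.
\]
By (\ref{comm}) and $\|Q_B\|\le CL^2$, replacing $\pi^X_s$ by $\pi^Y_s$ in the
representation (\ref{rep}) of $R(Q_B,q_z)$ costs at most $CL^2I_L^{1/8}$.

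To the resulting integral we apply (\ref{QB}). A ball which meets $Y$ and is
cut by $\sF$ has radius $r\ge c\sqrt L$, and there are at most $C(L+r)^2$ of
each radius. By (\ref{a1}, \ref{comm}) they contribute $\eps_L$. Thus
$|R(Q_B,q_z)|\le CL^2I_L^{1/8}+\eps_L$. Summing over $z$,
\[
|\sigma_E(L,L)-\sigma_E(L,n)|\le CL^4I_L^{1/8}+\eps_L\;,\qquad
(L/2\le n\le L)\;.
\]
By (\ref{l2}) one of these $n$ has $|\sigma_E(L,n)-\sigma_B|\le CL^{-1/2}$.
\hfill$\square$\\

\noindent
{\bf Proof} of Theorem~\ref{ex}. Every site carries a fixed number of qubits.
Some are charged, with charge $0$ or $1$, and the others carry no charge. For
each $L\ge L_0$ we lay a chain along the arc of radius $L$ in $\sB$. It has
three parts.

a) Near the end of the arc at $\sC$ we pick nearest neighbors
$z_C,z_D\in\sC$ with $|z_C|\le L<|z_D|$. Two charged qubits at these sites
share one unit of charge. We write $s_0=+1$ if it is at $z_C$, and $s_0=-1$ if
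it is at $z_D$.

b) Along the arc we place uncharged qubits $s_1,\ldots,s_k=\pm1$ at sites just
outside $D_L$, and uncharged qubits $t_1,\ldots,t_k=\pm1$ at sites of $B$. The
qubits $s_{j-1},t_j,s_j$ are at bounded distance from one another, and $s_k$ is
at bounded distance from $P_L$.

c) Near $P_L$ two charged qubits, one in $A$ and one in $B$, share one unit of
charge. Let $\Gamma_1,\Gamma_2,\Gamma_3$ be the Pauli matrices of this
two-level system, with $\Gamma_3=1$ if the charge is in $B$. Let $\varphi_\pm$
be unit vectors in the ranges of $\Pi_+=(1+\Gamma_1)/2$ and
$\Pi_-=(1+\Gamma_2)/2$.

Different chains use different qubits, which requires only boundedly many per
site. Unused qubits are left in a basis state. With $p(+1)=2/3$, $p(-1)=1/3$,
the state of a chain is
\[
\sum_{s_0,\ldots,s_k}\bigl(2^{1-k}p(s_0)p(s_k)\bigr)^{1/2}\,
|s_0,\ldots,s_k\rangle\otimes|t_j=s_{j-1}s_j\rangle\otimes\varphi_{s_k}\;.
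\]
It arises from a basis state by a circuit of neutral gates with bounded depth
and range: prepare the $s_j$ independently, compute the $t_j$, and prepare
$\varphi_{s_k}$ by a gate controlled by $s_k$. Take the sum over all qubits of
the projections orthogonal to their initial states, and conjugate it with the
circuit. This Hamiltonian satisfies our hypotheses with $\gamma=1$.

If $L_0$ is large, a narrow sector ${\mathsf S}$ around $\ell_1$ avoids all the
chains. Then $[h_z,Q(1_{\mathsf S})]=0$ for all $z$, so that
$j_Z(1_{\mathsf S})=0$ by (\ref{defa}). Lemma~\ref{sect} gives $\sigma_B=0$.

The state is a product over the chains, and $\omega([K_X,u])=0$ for $u\in\cM$.
Hence $\sigma_E(L,L)=R(Q_B,Q_C)$ is a sum over the chains. For a chain of
radius $L'\neq L$, either both or none of $z_C,z_D$ lie in $D_L$. Its charge in
$C$ is then sharp, and it does not contribute.

For the chain of radius $L$, the region $X$ holds the $t_j$ and the two-level
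system. Its density matrix is diagonal in the $t_j$, with blocks
$2^{1-k}\rho_\theta$ depending only on $\theta=t_1\cdots t_k=s_0s_k$:
\[
\rho_+=\tfrac49\Pi_++\tfrac19\Pi_-\;,\qquad
\rho_-=\tfrac29\Pi_++\tfrac29\Pi_-\;.
\]
Each of them occurs $2^{k-1}$ times. Up to constants, $Q_B=\Gamma_3/2$ and
$Q_C$ is the projection onto $s_0=+1$. The latter selects the term
$\frac49\Pi_+$ of $\rho_+$ and the term $\frac29\Pi_-$ of $\rho_-$. Thus
\[
\sigma_E(L,L)=\tfrac49\tr\bigl(\Pi_+\,\i[-\log\rho_+,\Gamma_3/2]\bigr)
+\tfrac29\tr\bigl(\Pi_-\,\i[-\log\rho_-,\Gamma_3/2]\bigr)\;.
\]
For $\rho=\xi\Pi_++\eta\Pi_-$ and $\zeta=(\xi^2+\eta^2)^{1/2}$ one computes
\[
\i[-\log\rho,\Gamma_3/2]
=\zeta^{-1}\artanh\Bigl(\frac{\zeta}{\xi+\eta}\Bigr)
(\eta\Gamma_1-\xi\Gamma_2)\;.
\]
Therefore
\[
\sigma_E(L,L)=\frac{4}{9\sqrt{17}}\artanh\frac{\sqrt{17}}5
-\frac{\sqrt2}{9}\artanh\frac1{\sqrt2}
=0.126\ldots-0.138\ldots\neq0\;.
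\]
\rightline{$\square$}

\appendix
\numberwithin{equation}{section}
\section{Appendix}

We use two standard facts, valid for spins and for fermions \cite{NSY}. First,
the trace preserving conditional expectations ${\mathbb E}_S$ onto $\fA_S$ are
contractions and preserve neutrality. Second, the dynamics $\tau_t$ obeys the
Lieb-Robinson bound
\[
\|(1-{\mathbb E}_{(z,r+l)})\tau_t(b)\|\le Cr^2\|b\|\min(1,\e^{C|t|-cl})
\]
for neutral $b\in\fA_{(z,r)}$ and $l\ge0$.

Let $\psi$ be real and smooth, with $\psi(E)=0$ for $E\le\gamma/2$ and
$\psi(E)=E^{-2}$ for $E\ge\gamma$. It is integrable, as are all its
derivatives. So $\psi(E)=\int\phi(t)\e^{\i tE}dt$, where $\phi$ is bounded and
decays faster than any power. For $b$ as above we set
\[
Tb=\int\phi(t)\,\tau_t([H,b])\,dt\;.
\]
By the spectral theorem and $H\ge0$,
\begin{equation}
(Tb)\Omega=\psi(H)Hb\,\Omega\;,\qquad
(Tb)^*\Omega=\psi(-H)[H,b]^*\Omega=0\;.
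\label{T1}
\end{equation}
Since $[H,b]\in\fA_{(z,r+2r_0)}$ has norm at most $Cr^2\|b\|$, we also have
\begin{equation}
\|Tb\|\le Cr^2\|b\|\;,\qquad
\|(1-{\mathbb E}_{(z,r+l)})Tb\|\le r^4\eps_l\|b\|\;.
\label{T2}
\end{equation}

\noindent
{\bf Proof} of Lemma~\ref{local}. Define
\begin{equation}
a_z(f)=\bigl(T[h_z,Q(f)]\bigr)^*\;.
\label{defa}
\end{equation}
By (\ref{T1}), $a_z(f)\Omega=0$. For $f$ of finite support,
\[
\sum_za_z(f)^*\Omega=\psi(H)H^2Q(f)\Omega=Q(f)\Omega\;,
\]
where we used $Q(f)\Omega\perp\Omega$ and (\ref{gap}). Let $a_{(z,r)}(f)$ be
$0$ for $r<r_0$, ${\mathbb E}_{(z,r_0)}a_z(f)$ for $r=r_0$, and
$({\mathbb E}_{(z,r)}-{\mathbb E}_{(z,r-1)})a_z(f)$ for $r>r_0$, in each case
with its expectation subtracted. These operators add up to $a_z(f)$, because
$\omega(a_z(f))=0$. This proves (\ref{a2}, \ref{a3}). Since $h_z$ is neutral,
$\|[h_z,Q(f)]\|\le C\osc_{(z,r_0)}f$. Together with (\ref{T2}) this gives
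(\ref{a1}) and the last assertion.\hfill$\square$

\begin{alem}\label{clus} Fix $r$, and let $b_z\in\fA_{(z,r)}$ be finitely many
neutral operators with $\omega(b_z)=0$. Then
\[
\Bigl\|\sum_zb_z\Omega\Bigr\|^2\le Cr^8\sum_z\|b_z\|^2\;.
\]
\end{alem}

\noindent
{\bf Proof.} This is the usual clustering argument, cf.~\cite{HK}. By
(\ref{T1}), $b_z^+=T[H,b_z]$ satisfies $b_z^+\Omega=b_z\Omega$ and
$(b_z^+)^*\Omega=0$. Hence $\omega(b_y^*b_z)=\omega([b_y^*,b_z^+])$. If
$|y-z|>2r+l$, then $b_y^*$ commutes with ${\mathbb E}_{(z,r+l)}b_z^+$, and
(\ref{T2}) gives
\[
|\omega(b_y^*b_z)|\le r^6\eps_l\|b_y\|\|b_z\|\;.
\]
For $|y-z|\le2r$ we use the bound $\|b_y\|\|b_z\|$. The claim follows by
Schur's test.\hfill$\square$\\

We finally consider
\begin{equation}
\sigma(f,g)=\sum_{Z,Z'}\omega\bigl(\i[j_Z(f),j_{Z'}(g)]\bigr)
=\sum_Z\omega\bigl(\i[j_Z(f),Q(g)]\bigr)\;,
\label{sigma}
\end{equation}
where the second form is due to (\ref{QJ}). By definition
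$\sigma_B=\sigma(\Lambda_2,\Lambda_1)$.

\begin{alem}\label{sect} Let ${\mathsf S}_1,{\mathsf S}_2$ be sectors with apex
$0$ and four distinct boundary rays. Assume that, going counterclockwise, one
enters ${\mathsf S}_1$, enters ${\mathsf S}_2$, leaves ${\mathsf S}_1$ and
leaves ${\mathsf S}_2$. Then the series for
$\sigma(1_{{\mathsf S}_2},1_{{\mathsf S}_1})$ converge absolutely and equal
$\sigma_B$. In particular, $\sigma(1_\sF,1_\sX)=\sigma_B$.
\end{alem}

\noindent
{\bf Proof.} A term of the double series vanishes unless its two balls meet and
are cut by ${\mathsf S}_2$ and ${\mathsf S}_1$, respectively. Their centers are
then within $C(r+r')$ of the origin, and (\ref{a1}) gives convergence.

Let us turn one ray of ${\mathsf S}_2$ without meeting any of the other three.
This changes $1_{{\mathsf S}_2}$ by $\pm1_V$, where the sites $x\in V$ are at
distance at least $c|x|$ from the rays of ${\mathsf S}_1$. A ball containing
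$x$ and meeting a ball cut by ${\mathsf S}_1$ has $r+r'\ge c|x|/2$. We may thus
rearrange the series as
\[
\sigma(1_V,1_{{\mathsf S}_1})
=\sum_{x\in V}\sigma(1_{\{x\}},1_{{\mathsf S}_1})\;.
\]
Each term on the right vanishes. Indeed, $J(1_{\{x\}})\Omega=q_x\Omega$ and
(\ref{QJ}) show that it equals $\omega(\i[q_x,Q(1_{{\mathsf S}_1})])=0$. The
same applies to the reassignment of sites lying on a ray and, by antisymmetry,
to the rays of ${\mathsf S}_1$. Finitely many such moves turn
$1_{{\mathsf S}_k}$ into $\Lambda_k$, $(k=1,2)$.\hfill$\square$

\end{document}
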